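\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,float,algorithm,algorithmic}
\usepackage[a4paper,margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^+}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\lx}{\lambda_{\bf x}}
\newcommand{\ly}{\lambda_{\bf y}}
\newcommand{\Dy}{D_{\bf y}}
\newcommand{\dhi}{d_{\rm hi}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An optimal first-order method for constrained minimax optimization}
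\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the first-order complexity of nonconvex-concave minimax problems with nonlinear and possibly coupled inequality constraints. We propose a truncated Lagrangian method that finds an $\varepsilon$-KKT solution with an operation complexity of $\cO(\varepsilon^{-5/2})$. The best previous bound is $\cO(\varepsilon^{-4})$, and our assumptions are weaker than those under which it was obtained. We also prove that every first-order method, even a randomized one, needs $\Omega(\varepsilon^{-5/2})$ gradient evaluations on this class. When the objective is $\sigma$-strongly concave in the inner variable, the optimal number of gradient evaluations is shown to be $\Theta(\varepsilon^{-2}\max\{\sigma,\varepsilon\}^{-1/2})$.
\end{abstract}

\section{Introduction}

We study the constrained minimax problem
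\begin{equation}\label{prob}
\min_{c(x)\le0}\ \max_{d(x,y)\le0}\ \{F(x,y):=f(x,y)+p(x)-q(y)\}
\end{equation}
in the setting of Lu and Mei \cite{LM23}. We write $\X=\dom p$ and $\Y=\dom q$, and impose the following standing assumption.

\begin{assumption}\label{a1}
\begin{enumerate}[label=(\roman*)]
\item The functions $p$ and $q$ are proper, closed and convex, their domains $\X\subset\R^n$ and $\Y\subset\R^m$ are compact, and their proximal operators are available.
\item On $\X\times\Y$, the function $f$ is $L_{\nabla f}$-smooth, and it is concave in $y$.
\item On $\X\times\Y$, the mappings $c$ and $d$ are $L_{\nabla c}$-smooth and $L_{\nabla d}$-smooth, $\|\nabla c\|\le L_c$, $\|\nabla d\|\le L_d$, and every component of $d$ is convex in $y$.
\end{enumerate}
\end{assumption}

Problems of this form arise in adversarial learning, resource allocation and constrained bilevel optimization \cite{HTWX,LM23,THZ}.

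Without the constraints $c$ and $d$, the complexity of \eqref{prob} is well understood. An $\varepsilon$-primal-dual stationary point can be found with $\cO(\varepsilon^{-5/2})$ gradient evaluations up to logarithmic factors \cite{LJJ,LM23}, and these factors were recently removed \cite{KMZ,PZL,ZXS}. A matching lower bound holds for deterministic methods \cite{PZL} and for projected zero-respecting methods \cite{ZXS}.

Much weaker bounds are known in the presence of nonlinear constraints. The augmented Lagrangian method of \cite{LM23} finds an $\cO(\varepsilon)$-KKT solution of \eqref{prob} in $\cO(\varepsilon^{-4}\log\varepsilon^{-1})$ operations. This becomes $\cO(\varepsilon^{-7/2}\log\varepsilon^{-1})$ when $f$ is strongly concave in $y$ \cite{LM25}. For problems without $c$ in which $p$ and $q$ are indicator functions, Zhang, Zhang, Xu and Dai \cite{ALDER} obtained $\cO(\varepsilon^{-4})$ and $\cO(\varepsilon^{-7/2})$, respectively. To our knowledge, these are the best bounds available.

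The extra factor $\varepsilon^{-3/2}$ in \cite{LM23} is caused by a penalty parameter of order $\varepsilon^{-1}$, which enters the smoothness constant of the subproblems. We use no quadratic penalty. We confine the multipliers of the ordinary Lagrangian to balls whose radii stay bounded as $\varepsilon\to0$, and apply a minimax solver that nearly preserves a level set of the primal function. The level set keeps the output in the region where the constraint qualification for $c$ is assumed. The Lagrangian reformulation itself appears in \cite{HTWX,LM23,THZ}, and truncated multipliers have been used for constrained minimization under local regularity in \cite{ZL}.

Our contributions are as follows.
\begin{itemize}
\item We propose a method that finds an $\varepsilon$-KKT solution of \eqref{prob} in $\cO(\varepsilon^{-5/2})$ operations (Theorem \ref{thm:main}). Its constraint qualification is implied by that of \cite{LM23} and by that of \cite{ALDER}, and the constants in it need not be known.
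\item If $f$ is $\sigma$-strongly concave in $y$, a variant needs only $\cO(\varepsilon^{-2}\max\{\sigma,\varepsilon\}^{-1/2})$ gradient evaluations (Theorem \ref{thm:sc}).
\item We prove that both bounds are optimal among all randomized first-order methods, on compact domains and with all other problem constants fixed (Theorem \ref{thm:lower}).
\end{itemize}

Subsection \ref{sec:notation} fixes the notation. Section \ref{sec:solver} develops the minimax solver. Section \ref{sec:main} presents the method for \eqref{prob} together with the upper and lower bounds. All proofs are given in Section \ref{sec:proofs}.

\subsection{Notation and terminology}\label{sec:notation}

Norms are Euclidean or spectral. The vectors $[b]_+$ and $|b|$ are formed componentwise, and $\B_\rho=\{\lambda\ge0:\|\lambda\|\le\rho\}$. The indicator function and the normal cone of a closed convex set $S$ are $\delta_S$ and $\cN_S$. A mapping is \emph{$L$-smooth} if its derivative is $L$-Lipschitz continuous, and $\nabla c$ denotes the transposed Jacobian. We write $\partial_xF=\nabla_xf+\partial p$ and $\partial_yF=\nabla_yf-\partial q$, and similarly for other functions of this form. The diameter of $\Y$ is $\Dy$, and $\dhi=\max_{\X\times\Y}\|d\|$.

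A \emph{gradient evaluation} for \eqref{prob} returns $f,c,d$ and their derivatives at one point. As in \cite{LM23}, \emph{operation complexity} counts gradient evaluations and evaluations of $\prox_{\gamma p}$ and $\prox_{\gamma q}$ with $\gamma>0$.

\begin{defi}
A point $(u,v)$ is an \emph{$\epsilon$-stationary point} of $\min_u\max_vH(u,v)$ if $\dist(0,\partial_uH(u,v))\le\epsilon$ and $\dist(0,\partial_vH(u,v))\le\epsilon$.
\end{defi}

\begin{defi}
A point $(x,y)\in\X\times\Y$ is an \emph{$\varepsilon$-KKT solution} of \eqref{prob} if there are $\lx,\ly\ge0$ with
\begin{gather}
\begin{gathered}
\dist\big(0,\partial_xF(x,y)+\nabla c(x)\lx-\nabla_xd(x,y)\ly\big)\le\varepsilon,\\
\dist\big(0,\partial_yF(x,y)-\nabla_yd(x,y)\ly\big)\le\varepsilon,
\end{gathered}\label{kkt1}\\
\max\big\{\|[c(x)]_+\|,\ \ip{\lx}{|c(x)|},\ \|[d(x,y)]_+\|,\ \ip{\ly}{|d(x,y)|}\big\}\le\varepsilon.\label{kkt2}
\end{gather}
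\end{defi}

This is the notion of \cite{LM23} with the slightly stronger complementarity condition of \cite{ALDER}. Our lower bound uses only \eqref{kkt1}.

\section{A first-order method for nonconvex-concave minimax problems}\label{sec:solver}

This section deals with the problem
\begin{equation}\label{mm}
\min_u\max_v\ \{H(u,v):=h(u,v)+P(u)-Q(v)\}
\end{equation}
under the following assumption.

\begin{assumption}\label{a2}
The functions $P$ and $Q$ are proper, closed and convex with compact domains $\U$ and $\V$, and $Q$ is $\sigma$-strongly convex for some $\sigma\ge0$. On $\U\times\V$, the function $h$ is $L$-smooth with $L>0$, and it is concave in $v$.
\end{assumption}

The rate $\cO(\epsilon^{-5/2})$ for \eqref{mm} is known \cite{KMZ}. We give a short, self-contained method because Section \ref{sec:main} needs two further properties: control of the primal function at the output, and the freedom to linearize a constraint in the primal step. The method combines dual perturbation \cite{LJJ}, a proximal center with a potential function of the type used in \cite{ZXSL}, and the accelerated scheme of \cite{AT}. As in \cite{PZL}, logarithmic factors are avoided by reducing the error in each subproblem only by a fixed factor.

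\subsection{An accelerated method for the proximal subproblem}

Fix $\epsilon>0$, a starting point $(u^0,v^0)\in\U\times\V$, and $D>0$ with $\|v-v^0\|\le D$ on $\V$. Let
\[
\mu=\min\Big\{L,\ \sigma+\frac{\epsilon}{2D}\Big\},\qquad \bar Q(v)=Q(v)+\frac{\epsilon}{4D}\|v-v^0\|^2,\qquad \bar H=h+P-\bar Q.
\]
For a center $z$, define the subproblem objective and the primal step by
\[
K_z(u,v)=\bar H(u,v)+2L\|u-z\|^2,\qquad \cP_z(u,v)=\prox_{P/(4L)}\Big(z-\frac{\nabla_uh(u,v)}{4L}\Big).
\]
Evaluating the proximal operator of $\bar Q$ amounts to evaluating that of $Q$ once. Algorithm \ref{alg1} performs accelerated ascent in $v$, with one primal step per iteration. It evaluates $\nabla h$ only on $\U\times\V$.

\begin{algorithm}[H]
\caption{An accelerated method for $\min_u\max_vK_z(u,v)$}\label{alg1}
\begin{algorithmic}[1]
\REQUIRE $z$, $(u,v)\in\U\times\V$, $\eta=\frac12\sqrt{\mu/L}$, $T=\lceil7/\eta\rceil$, $(u_0,v_0,\tilde v_0)=(u,v,v)$.
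\FOR{$t=0,\dots,T-1$}
\STATE $\bar v_t=(1-\eta)v_t+\eta\tilde v_t$ and $u_{t+1}=\cP_z(u_t,\bar v_t)$.
\STATE $\tilde v_{t+1}=\prox_{\bar Q/(2\eta L)}\big(\tilde v_t+\nabla_vh(u_{t+1},\bar v_t)/(2\eta L)\big)$.
\STATE $v_{t+1}=(1-\eta)v_t+\eta\tilde v_{t+1}$.
\ENDFOR
\STATE $u^+=\cP_z(u_T,v_T)$ and $v^+=\prox_{\bar Q/(2L)}\big(v_T+\nabla_vh(u^+,v_T)/(2L)\big)$.
\STATE Output $\mathcal A(z;u,v):=(u^+,v^+,e)$, where $e=\|(u^+,v^+)-(u_T,v_T)\|$.
\end{algorithmic}
\end{algorithm}

\subsection{A first-order method for problem \eqref{mm}}

Algorithm \ref{alg2} solves the first subproblem accurately. After that, it calls Algorithm \ref{alg1} once per center.

\begin{algorithm}[H]
\caption{A first-order method for problem \eqref{mm}}\label{alg2}
\begin{algorithmic}[1]
\REQUIRE $\epsilon$, $L$, $D$, $\sigma$, $(u^0,v^0)\in\U\times\V$, $z^1=u^0$.
\STATE Starting from $(u,v)=(u^0,v^0)$, repeat $(u,v,e)\leftarrow\mathcal A(z^1;u,v)$ until $6Le\le\epsilon$. Denote the result by $(u^1,v^1,e_1)$.
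\FOR{$k=1,2,\dots$}
\STATE If $6L\max\{e_k,\|u^k-z^k\|\}\le\epsilon$, stop and output $(u^k,v^k)$.
\STATE Set $z^{k+1}=u^k$ and $(u^{k+1},v^{k+1},e_{k+1})=\mathcal A(z^{k+1};u^k,v^k)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The next theorem is proved in Subsection \ref{sec:pf1}.

\begin{thm}[{\bf Complexity of Algorithm \ref{alg2}}]\label{thm:solver}
Suppose that Assumption \ref{a2} holds. Let $\Phi(u)=\max_vH(u,v)$ and $\Delta_0=\Phi(u^0)-\min_uH(u,v^0)$. Then Algorithm \ref{alg2} outputs an $\epsilon$-stationary point $(u,v)$ of \eqref{mm} satisfying
\begin{equation}\label{level}
\Phi(u)\le\Phi(u^0)+2\epsilon^2/L+3\epsilon D.
\end{equation}
Each of $\nabla h$ and the proximal operators of $P$ and $Q$ is evaluated at most
\begin{equation}\label{count}
32\sqrt{L/\mu}\,\big(1+97L\Delta_0\epsilon^{-2}\big)
\end{equation}
times.
\end{thm}

\section{A truncated Lagrangian method for problem \eqref{prob}}\label{sec:main}

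For $R\ge1$, consider \eqref{mm} with $u=(x,\ly)$, $v=(y,\lx)$ and
\begin{equation}\label{lag}
\begin{gathered}
h(u,v)=f(x,y)+\ip{\lx}{c(x)}-\ip{\ly}{d(x,y)},\\
P(u)=p(x)+\delta_{\B_R}(\ly),\qquad Q(v)=q(y)+\delta_{\B_{R^2}}(\lx).
\end{gathered}
\end{equation}
The radius for $\lx$ is the larger one because $\nabla c\,\lx$ must be able to dominate $\nabla_xd\,\ly$. On the domain, $h$ is concave in $v$, and it is $L_R$-smooth with
\[
L_R=1+L_{\nabla f}+L_c+L_d+R^2L_{\nabla c}+RL_{\nabla d}.
\]
Hence Assumption \ref{a2} holds with $\sigma=0$. Our method doubles $R$ until the output of Algorithm \ref{alg2} is an $\varepsilon$-KKT solution.

\begin{algorithm}[H]
\caption{A truncated Lagrangian method for problem \eqref{prob}}\label{alg3}
\begin{algorithmic}[1]
\REQUIRE $\varepsilon\in(0,1]$, $(x^0,y^0)\in\X\times\Y$.
\FOR{$R=1,2,4,8,\dots$}
\STATE Apply Algorithm \ref{alg2} to \eqref{lag} with $\epsilon=\varepsilon/R^3$, $L=L_R$, $D=\Dy+R^2$, $\sigma=0$, $u^0=(x^0,0)$ and $v^0=(y^0,0)$. Denote its output by $((x,\ly),(y,\lx))$.
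\STATE If \eqref{kkt2} holds, stop and output $(x,y)$ with the multipliers $(\lx,\ly)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Complexity results for Algorithm \ref{alg3}}

Let $f^*(x)=\max\{F(x,y):y\in\Y,\ d(x,y)\le0\}$. We use the following constraint qualification and initialization.

\begin{assumption}\label{a3}
There are constants $\theta,\delta_c>0$ and $B,r\ge0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $x\in\X$ with $0<\|[c(x)]_+\|\le\theta$, there is a vector $w_x$ with $\|w_x\|\le1$ such that
\[
\ip{\nabla c(x)[c(x)]_+}{w_x}\le-\delta_c\|[c(x)]_+\|,\qquad \ip{s}{w_x}\le B\quad\forall y\in\Y,\ s\in\partial_xF(x,y).
\]
\item For each $x\in\X$, the inner problem is feasible and $F(x,y)\le f^*(x)+r\|[d(x,y)]_+\|$ for all $y\in\Y$.
\item The starting point satisfies $\theta_0:=\|[c(x^0)]_+\|<\theta$.
\end{enumerate}
\end{assumption}

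\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item Part (i) is a local form of the regularity condition common in nonconvex constrained optimization (see, e.g., \cite{LCLLX}). Part (ii) holds whenever each inner problem has some Lagrange multiplier of norm at most $r$. Neither part requires strict feasibility.
\item Assumptions 4 and 5 of \cite{LM23} imply Assumption \ref{a3}. There $F(\cdot,y)$ is $L_F$-Lipschitz on $\X$, and each $x\in\X$ with $\|[c(x)]_+\|_\infty\le\theta$ has a unit tangent vector $w_x$ of $\X$ with $\ip{\nabla c_i(x)}{w_x}\le-\delta_c$ whenever $c_i(x)\ge-\theta$. Summing with weights $[c_i(x)]_+$ gives the first inequality in (i). The second holds with $B=L_F$, since $\ip{s}{x'-x}\le L_F\|x'-x\|$ for $x'\in\X$. Their uniform Slater condition with margin $\delta_d$ bounds the inner multipliers by $(\sup F-\inf F)/\delta_d$, the supremum and infimum being over $\X\times\Y$ \cite[Lemma 4]{LM23}. This gives (ii). Their $\sqrt\varepsilon$-nearly feasible point has $\theta_0\le\theta/2$ once $\varepsilon\le\theta^2/4$.
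\item The assumptions of \cite{ALDER} also imply Assumption \ref{a3}. There $c$ is absent and $q=\delta_\Y$. Moreover, at every $(x,y)$ some tangent vector $w$ of $\Y$ with $\|w\|\le Z$ satisfies $\ip{\nabla_yd_i(x,y)}{w}\le-\delta$ for all violated constraints. If $r>Z\max\|\nabla_yf\|/\delta$, then $w$ is an ascent direction of $f(x,\cdot)-r\|[d(x,\cdot)]_+\|$ at every infeasible $y$. The maximizers of this function are therefore feasible, which gives (ii).
\end{enumerate}
\end{rem}

Define the finite quantities
\begin{gather*}
\Delta=\max_yF(x^0,y)-\min_xF(x,y^0),\qquad \Delta_R=1+\Delta+R^2\theta+R\dhi,\\
R_*=\max\bigg\{3,\ \Dy,\ 2r,\ 2+\frac{4L_c}{\delta_c},\ \frac{2(B+L_d+1)}{\delta_c},\ \sqrt{\frac{\Delta+r\dhi+8}{\theta-\theta_0}}\bigg\}.
\end{gather*}
None of them depends on $\varepsilon$. Our main result is proved in Subsection \ref{sec:pf2}.

\begin{thm}[{\bf Complexity of Algorithm \ref{alg3}}]\label{thm:main}
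Suppose that Assumptions \ref{a1} and \ref{a3} hold, and let $\bar R=2R_*$. For every $\varepsilon\in(0,1]$, Algorithm \ref{alg3} stops with $R\le\bar R$ and outputs an $\varepsilon$-KKT solution of \eqref{prob}. The number of gradient evaluations, and the number of evaluations of each proximal operator, is at most
\[
4500\,L_{\bar R}^{3/2}\,(\Dy+\bar R^2)^{1/2}\,\Delta_{\bar R}\,\bar R^{15/2}\ \varepsilon^{-5/2}.
\]
\end{thm}

\subsection{The strongly concave case}

Suppose now that $f$ is $\sigma$-strongly concave in $y$, with $0\le\sigma\le L_{\nabla f}$. The Lagrangian is not strongly concave in $\lx$, so we eliminate this variable. We replace \eqref{lag} by $u=(x,\ly)$, $v=y$ and
\begin{equation}\label{lag2}
\begin{gathered}
h(u,v)=f(x,y)+\tfrac\sigma2\|y\|^2-\ip{\ly}{d(x,y)},\qquad Q(v)=q(y)+\tfrac\sigma2\|y\|^2,\\
P(u)=p(x)+\delta_{\B_R}(\ly)+R^2\|[c(x)]_+\|.
\end{gathered}
\end{equation}
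Since $P$ need not be convex, the primal step becomes a prox-linear step (see, e.g., \cite{DP}). We let $\cP_z(u,v)$ be the $u'$-part of a saddle point of
\begin{equation}\label{pl}
\min_{u'=(x',\ly')}\ \max_{\lx\in\B_{R^2}}\Big\{\ip{\nabla_uh(u,v)}{u'}+p(x')+\delta_{\B_R}(\ly')+\ip{\lx}{c(x)+\nabla c(x)^T(x'-x)}+2L\|u'-z\|^2\Big\}.
\end{equation}
The \emph{prox-linear variant} of Algorithm \ref{alg3} makes these replacements, uses $L=8L_R$, $v^0=y^0$ and the given $\sigma$, and takes $\lx$ from the last instance of \eqref{pl} solved. The following theorem is proved in Subsection \ref{sec:pf3}.

\begin{thm}[{\bf Complexity under strong concavity}]\label{thm:sc}
Suppose that Assumptions \ref{a1} and \ref{a3} hold and that $f$ is $\sigma$-strongly concave in $y$. For every $\varepsilon\in(0,1]$, the prox-linear variant outputs an $\varepsilon$-KKT solution of \eqref{prob} after
\[
\cO\big(\varepsilon^{-2}\max\{\sigma,\varepsilon\}^{-1/2}\big)
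\]
gradient evaluations, evaluations of the proximal operator of $q$, and solutions of \eqref{pl}. The hidden constant depends only on the constants in Theorem \ref{thm:main}.
\end{thm}

\begin{rem}
If $c$ is absent, as in \cite{ALDER}, then \eqref{pl} is one evaluation of the proximal operator of $p$ and one projection onto $\B_R$. For fixed $\sigma>0$, the operation complexity is then $\cO(\varepsilon^{-2})$. If $c$ is present, solving \eqref{pl} needs no further gradient evaluation, but it may need many proximal evaluations, which Theorem \ref{thm:sc} does not count. In that case Theorem \ref{thm:main} still improves the operation complexity of \cite{LM25} to $\cO(\varepsilon^{-5/2})$.
\end{rem}

\subsection{A matching lower bound}

A \emph{randomized first-order method} knows $p$, $q$ and all problem constants. It chooses each query point in $\X\times\Y$, and its output, as a measurable function of a random seed and the previous gradient evaluations. All other computation is free. The following theorem is proved in Subsection \ref{sec:pf4}.

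\begin{thm}[{\bf Lower bound}]\label{thm:lower}
There is an absolute constant $C_0$ with the following property. Let $0<\varepsilon\le1/C_0$ and $0\le\sigma\le1/C_0$. For every randomized first-order method that makes at most
\[
C_0^{-1}\,\varepsilon^{-2}\max\{\sigma,\varepsilon\}^{-1/2}
\]
gradient evaluations, there is an instance of \eqref{prob} on which, with probability at least $9/10$, its output is not an $\varepsilon$-KKT solution. In this instance $p$ and $q$ are the indicator functions of a product of two unit balls and of a unit ball, and $c\equiv d\equiv-1$. The function $f$ is $1$-smooth and $\sigma$-strongly concave in $y$, and $\|\nabla f\|\le3$ on $\X\times\Y$.
\end{thm}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item These instances satisfy Assumptions \ref{a1} and \ref{a3}, and also those of \cite{LM23}, with absolute constants. Hence the dependence on $\varepsilon$ in Theorem \ref{thm:main} is optimal, as is the dependence of the number of gradient evaluations on $(\varepsilon,\sigma)$ in Theorem \ref{thm:sc}. We do not claim optimality in the other constants.
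\item For $\sigma=0$ and deterministic methods, the exponent $5/2$ is due to \cite{PZL}, for a class that places no bound on the primal domain; see also \cite{ZXS}. Theorem \ref{thm:lower} covers randomized methods and domains of fixed size.
\end{enumerate}
\end{rem}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:solver}}\label{sec:pf1}

The function $K_z$ is $3L$-strongly convex in $u$ and $\mu$-strongly concave in $v$. By the minimax theorem it has a saddle point $(u_z,v_z)$, with value $M(z)$. If $\bar\Phi=\max_v\bar H(\cdot,v)$, then $M(z)=\min_u\{\bar\Phi(u)+2L\|u-z\|^2\}$, and the minimum is attained at $u_z$. We measure the error of a point $(u,v)$ by
\[
G_z(u,v)=M(z)-\Lambda_z(u,v),\qquad\text{where}\quad \Lambda_z(u,v)=\min_a\{K_z(a,v)-L\|a-u\|^2\}.
\]
Taking $a=u_z$ shows that
\begin{equation}\label{G-low}
G_z(u,v)\ge L\|u-u_z\|^2+\tfrac\mu2\|v-v_z\|^2.
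\end{equation}
Let $u'=\cP_z(u,\bar v)$ and $v'\in\V$. The optimality condition of the primal step gives
\begin{equation}\label{xi}
\xi:=\nabla_uh(u',v')-\nabla_uh(u,\bar v)\in\partial_uK_z(u',v').
\end{equation}
The function $K_z(\cdot,v')-L\|\cdot-u'\|^2$ is $L$-strongly convex and has the subgradient $\xi$ at $u'$. Its minimum is thus at least $K_z(u',v')-\|\xi\|^2/(2L)$, and so
\begin{equation}\label{ustep}
\Lambda_z(u',v')\ge K_z(u',v')-\tfrac L2\big(\|u'-u\|^2+\|v'-\bar v\|^2\big).
\end{equation}

The first lemma shows that Algorithm \ref{alg1} contracts $G_z$ and certifies its own accuracy.

\begin{lemma}\label{lem:contract}
The output $(u^+,v^+,e)=\mathcal A(z;u,v)$ satisfies
\begin{gather}
G_z(u^+,v^+)+\tfrac L2e^2\le G_z(u,v)/512,\label{c1}\\
\dist(0,\partial_uK_z(u^+,v^+))\le Le,\qquad\dist(0,\partial_vK_z(u^+,v^+))\le3Le,\label{c2}\\
\max_{v'}K_z(u^+,v')\le\Lambda_z(u^+,v^+)+5L^2e^2/\mu.\label{c3}
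\end{gather}
\end{lemma}

\begin{proof}
We drop the index $z$ from $K$, $\Lambda$ and $G$. Let $l_t$ be obtained from $K(u_{t+1},\cdot)$ by linearizing $h(u_{t+1},\cdot)$ at $\bar v_t$. Then $l_t$ is $\mu$-strongly concave, and
\[
K(u_{t+1},\cdot)\le l_t\le K(u_{t+1},\cdot)+\tfrac L2\|\cdot-\bar v_t\|^2\quad\text{on }\V.
\]
The point $\tilde v_{t+1}$ maximizes $l_t-\eta L\|\cdot-\tilde v_t\|^2$, and $l_t(v_z)\ge K(u_{t+1},v_z)\ge M(z)$. Hence
\[
l_t(\tilde v_{t+1})\ge M(z)+\eta L\|\tilde v_{t+1}-\tilde v_t\|^2-\eta L\|\tilde v_t-v_z\|^2+(\eta L+\tfrac\mu2)\|\tilde v_{t+1}-v_z\|^2.
\]
We also have $l_t(v_{t+1})\ge(1-\eta)l_t(v_t)+\eta l_t(\tilde v_{t+1})$ and $v_{t+1}-\bar v_t=\eta(\tilde v_{t+1}-\tilde v_t)$. With $b=\eta^2L+\eta\mu/2$, it follows that
\begin{align*}
K(u_{t+1},v_{t+1})\ge{}&(1-\eta)K(u_{t+1},v_t)+\eta M(z)+\tfrac L2\|v_{t+1}-\bar v_t\|^2\\
&-\eta^2L\|\tilde v_t-v_z\|^2+b\|\tilde v_{t+1}-v_z\|^2.
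\end{align*}
By definition, $K(u_{t+1},v_t)\ge\Lambda(u_t,v_t)+L\|u_{t+1}-u_t\|^2$. Since $\eta\le1/2$, both error terms in \eqref{ustep} are absorbed, and we obtain
\[
G(u_{t+1},v_{t+1})+b\|\tilde v_{t+1}-v_z\|^2\le(1-\eta)G(u_t,v_t)+\eta^2L\|\tilde v_t-v_z\|^2.
\]
Here $\eta^2L=\mu/4$ and $b=(1+2\eta)\mu/4$, so $\eta^2L\le(1-\eta)b$ and $b\le\mu/2$. Together with \eqref{G-low}, this gives
\[
G(u_T,v_T)\le2(1-\eta)^TG(u,v)\le G(u,v)/512.
\]

In step 6, $v^+$ maximizes $l-L\|\cdot-v_T\|^2$, where $l$ is the corresponding model of $K(u^+,\cdot)$ at $v_T$. Thus $l(v^+)\ge K(u^+,v_T)+2L\|v^+-v_T\|^2$, and
\[
K(u^+,v^+)\ge\Lambda(u_T,v_T)+L\|u^+-u_T\|^2+\tfrac{3L}2\|v^+-v_T\|^2.
\]
By \eqref{ustep}, $\Lambda(u^+,v^+)\ge\Lambda(u_T,v_T)+Le^2/2$, which proves \eqref{c1}.

The bounds \eqref{c2} follow from \eqref{xi} and
\[
\nabla_vh(u^+,v^+)-\nabla_vh(u^+,v_T)+2L(v^+-v_T)\in\partial_vK(u^+,v^+).
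\]
Finally, strong concavity gives $\max_{v'}K(u^+,v')\le K(u^+,v^+)+9L^2e^2/(2\mu)$. This, \eqref{ustep} and $\mu\le L$ yield \eqref{c3}.
\end{proof}

The next lemma bounds the effect of moving the center.

\begin{lemma}\label{lem:center}
For all $z,z'$ and $(u,v)\in\U\times\V$, one has $G_{z'}(u,v)\le2G_z(u,v)+16L\|z'-z\|^2$.
\end{lemma}

\begin{proof}
Put $G=G_z(u,v)$ and $\varphi(a)=K_z(a,v)-L\|a-u\|^2-\Lambda_z(u,v)$. The function $\varphi$ is $L$-strongly convex with minimum value $0$, and $\varphi(u_z)\le G$. Comparing $a$ and $u_z$ with its minimizer gives $\frac L4\|a-u_z\|^2\le\varphi(a)+G$. Moreover,
\begin{equation}\label{M}
M(z')\le\bar\Phi(u_z)+2L\|u_z-z'\|^2=M(z)+2L\big(\|u_z-z'\|^2-\|u_z-z\|^2\big).
\end{equation}
Hence, for every $a\in\U$,
\begin{align*}
M(z')-K_{z'}(a,v)+L\|a-u\|^2&\le G-\varphi(a)+4L\ip{a-u_z}{z'-z}\\
&\le2G-\tfrac L4\|a-u_z\|^2+4L\|a-u_z\|\|z'-z\|\le2G+16L\|z'-z\|^2.
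\end{align*}
It remains to maximize over $a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:solver}}]
Let $H_0=\min_uH(u,v^0)$. We have $M(z)\ge H_0$ for all $z$, $M(z^1)\le\Phi(u^0)$, and $\Lambda_{z^1}(u^0,v^0)\ge H_0$. Thus $G_{z^1}(u^0,v^0)\le\Delta_0$. By \eqref{c1}, $Le^2/2\le512^{-j}\Delta_0$ after $j$ calls in step 1. That step therefore makes at most $1+L\Delta_0\epsilon^{-2}$ calls.

Write $G_k=G_{z^k}(u^k,v^k)$, $s_k=\|u^k-z^k\|$ and $E_k=M(z^k)+8G_k+4Le_k^2$. Use \eqref{M} with $z=z^k$ and $z'=u^k$, the inequality $\|u_z-z^k\|^2\ge s_k^2/2-\|u_z-u^k\|^2$, and \eqref{G-low}. This gives
\[
M(z^{k+1})\le M(z^k)+4G_k-Ls_k^2.
\]
Lemmas \ref{lem:contract} and \ref{lem:center} give $8G_{k+1}+4Le_{k+1}^2\le G_k/32+Ls_k^2/4$. Adding the two inequalities yields
\[
E_{k+1}\le E_k-4Le_k^2-\tfrac34Ls_k^2.
\]
So each execution of step 4 lowers $E_k$ by at least $\epsilon^2/(48L)$. Since $E_k\ge H_0$ and $E_1\le\Phi(u^0)+\Delta_0/64$, there are at most $96L\Delta_0\epsilon^{-2}$ such executions. One call of Algorithm \ref{alg1} uses at most $2(T+1)\le32\sqrt{L/\mu}$ evaluations of each kind. This proves \eqref{count}.

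At termination, \eqref{c2} gives
\[
\dist(0,\partial_uH(u^k,v^k))\le Le_k+4Ls_k\le\epsilon,\qquad\dist(0,\partial_vH(u^k,v^k))\le3Le_k+\epsilon/2\le\epsilon.
\]
Next, $\Lambda_z(u^+,v^+)\le M(z)\le\max_{v'}K_z(u^+,v')$. Hence \eqref{c3} gives $G_1\le5L^2e_1^2/\mu$ and $\bar\Phi(u^k)\le M(z^k)+5L^2e_k^2/\mu$. As $M(z^k)\le E_1$ and $e_1,e_k\le\epsilon/(6L)$, we obtain
\[
\bar\Phi(u^k)\le\Phi(u^0)+\frac{49\epsilon^2}{36\mu}.
\]
Now \eqref{level} follows from $\Phi\le\bar\Phi+\epsilon D/4$ and $1/\mu\le1/L+2D/\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf2}

We begin with a description of approximate normal vectors of $\B_\rho$.

\begin{lemma}\label{lem:normal}
Let $\lambda\in\B_\rho$ and $\dist(b,\cN_{\B_\rho}(\lambda))\le\epsilon$. Then
\[
\ip\lambda b\ge\rho\|[b]_+\|-2\rho\epsilon,\qquad\ip\lambda{|b|}\le\rho(\|[b]_+\|+\epsilon).
\]
If $\|[b]_+\|>\epsilon$, then also $\big\|\lambda-\rho[b]_+/\|[b]_+\|\big\|\le2\rho\epsilon/\|[b]_+\|$.
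\end{lemma}

\begin{proof}
Choose $a\in\cN_{\B_\rho}(\lambda)$ with $\|a-b\|\le\epsilon$, so that $\|[a]_+-[b]_+\|\le\epsilon$. The point $\lambda$ maximizes $\ip a\cdot$ over $\B_\rho$. Hence $\ip\lambda a=\rho\|[a]_+\|$, which gives the first bound. If $\lambda_i>0$, then $a_i\ge0$ and so $|b_i|\le[b_i]_++|b_i-a_i|$. This gives the second bound. If $\|[b]_+\|>\epsilon$, then $[a]_+\ne0$ and $\lambda=\rho[a]_+/\|[a]_+\|$, which gives the last one.
\end{proof}

Fix a round $R$ of Algorithm \ref{alg3}, so that $\epsilon=\varepsilon/R^3$. The primal function of \eqref{lag} is
\begin{equation}\label{Phi}
\Phi(x,\ly)=\max_y\{F(x,y)-\ip{\ly}{d(x,y)}\}+R^2\|[c(x)]_+\|.
\end{equation}
By Theorem \ref{thm:solver} and $L\ge1$, the output of the round satisfies \eqref{kkt1} with $\epsilon$ in place of $\varepsilon$, as well as
\begin{equation}\label{out}
\begin{gathered}
\dist\big(c(x),\cN_{\B_{R^2}}(\lx)\big)\le\epsilon,\qquad\dist\big(d(x,y),\cN_{\B_R}(\ly)\big)\le\epsilon,\\
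\Phi(x,\ly)\le\Phi(x^0,0)+2\epsilon^2+3\epsilon(\Dy+R^2).
\end{gathered}
\end{equation}
The next lemma shows that the truncation is harmless once $R\ge R_*$.

\begin{lemma}\label{lem:exact}
Let $R\ge R_*$. If $(x,y,\lx,\ly)\in\X\times\Y\times\B_{R^2}\times\B_R$ satisfies \eqref{out}, and satisfies \eqref{kkt1} with $\epsilon$ in place of $\varepsilon$, then it satisfies \eqref{kkt2}.
\end{lemma}

\begin{proof}
Abbreviate $c=c(x)$ and $d=d(x,y)$. The concave function $F(x,\cdot)-\ip{\ly}{d(x,\cdot)}$ has maximum at least $f^*(x)$, and it has a supergradient of norm at most $\epsilon$ at $y$. By Assumption \ref{a3}(ii) and Lemma \ref{lem:normal},
\[
f^*(x)\le F(x,y)-\ip{\ly}{d}+\epsilon\Dy\le f^*(x)-(R-r)\|[d]_+\|+(2R+\Dy)\epsilon.
\]
Since $R\ge\max\{2r,\Dy,3\}$, we get $\|[d]_+\|\le6\epsilon\le\varepsilon$ and $\ip{\ly}{|d|}\le7R\epsilon\le\varepsilon$.

We next show that $\|[c]_+\|\le\theta$. By \eqref{Phi} and Assumption \ref{a3}(ii),
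\[
\Phi(x,\ly)\ge f^*(x)+R^2\|[c]_+\|\ge F(x,y^0)-r\dhi+R^2\|[c]_+\|.
\]
Also $\Phi(x^0,0)=\max_yF(x^0,y)+R^2\theta_0$ and $2\epsilon^2+3\epsilon(\Dy+R^2)\le8$. Hence \eqref{out} gives
\[
\|[c]_+\|\le\theta_0+R^{-2}(\Delta+r\dhi+8)\le\theta.
\]

Suppose that $\|[c]_+\|>\epsilon$. Choose $s\in\partial_xF(x,y)$ with $\|s+\nabla c(x)\lx-\nabla_xd(x,y)\ly\|\le\epsilon$, and take the inner product of this vector with $w_x$. Assumption \ref{a3}(i) and the last part of Lemma \ref{lem:normal} yield
\[
-\epsilon\le B+L_dR-\delta_cR^2+\frac{2L_cR^2\epsilon}{\|[c]_+\|}.
\]
By the choice of $R_*$, we have $B+L_dR+\epsilon\le\delta_cR^2/2$. Therefore $\|[c]_+\|\le4L_c\epsilon/\delta_c$.

In all cases, then, $\|[c]_+\|+\epsilon\le(2+4L_c/\delta_c)\epsilon\le R\epsilon$. Thus $\|[c]_+\|\le\varepsilon$, and $\ip{\lx}{|c|}\le R^3\epsilon=\varepsilon$ by Lemma \ref{lem:normal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
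Every round yields \eqref{kkt1}, so the output is an $\varepsilon$-KKT solution. By Lemma \ref{lem:exact}, the method stops no later than the first round with $R\ge R_*$, and that round has $R\le\bar R$.

In round $R$ we have $L/\mu\le2LD/\epsilon$ and
\[
\Delta_0=\Phi(x^0,0)-\min_uH(u,v^0)\le\Delta+R^2\theta+R\dhi=\Delta_R-1.
\]
By \eqref{count}, this round, including the test in step 3, uses at most
\[
4400\,L_R^{3/2}(\Dy+R^2)^{1/2}\Delta_R\,R^{15/2}\varepsilon^{-5/2}
\]
evaluations of each kind. This expression grows by a factor of at least $2^{15/2}$ when $R$ is doubled. Summing over the rounds proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sc}}\label{sec:pf3}

Subsection \ref{sec:pf1} uses the convexity of $P$ and the form of $\cP_z$ in only three places. These are the $3L$-strong convexity of $K_z(\cdot,v)$, the inequality \eqref{ustep}, and the first bound in \eqref{c2}, which serves only to certify the output. We check these three points for \eqref{lag2} and \eqref{pl}, recalling that $L=8L_R$.

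For $\lambda\in\B_{R^2}$, let $K_z^\lambda$ be $K_z$ with $R^2\|[c(x)]_+\|$ replaced by $\ip\lambda{c(x)}$. The function $h^\lambda=h+\ip\lambda c$ is $(L/4)$-smooth. Hence each $K_z^\lambda(\cdot,v)$ is $3L$-strongly convex, and so is $K_z(\cdot,v)=\max_\lambda K^\lambda_z(\cdot,v)$.

Let $(u',\lambda)$ solve \eqref{pl} at $(u,\bar v)$, and put $a=c(x)+\nabla c(x)^T(x'-x)$. Then $u'$ is the ordinary primal step for $K_z^\lambda$, with smooth part $h^\lambda$. Thus \eqref{xi} holds for $h^\lambda$ and $K_z^\lambda$, with
\[
\|\xi\|\le\tfrac L4\hat e,\qquad\hat e^2:=\|u'-u\|^2+\|v'-\bar v\|^2.
\]
Moreover, $a\in\cN_{\B_{R^2}}(\lambda)$ and $\|c(x')-a\|\le L_{\nabla c}\hat e^2/2$. Since $\ip\lambda a=R^2\|[a]_+\|$, it follows that
\[
K_z(u',v')-K_z^\lambda(u',v')\le R^2L_{\nabla c}\hat e^2\le L\hat e^2/8.
\]
Using $K_z\ge K_z^\lambda$, we conclude that
\[
\Lambda_z(u',v')\ge K_z^\lambda(u',v')-\frac{\|\xi\|^2}{2L}\ge K_z(u',v')-\Big(\frac18+\frac1{32}\Big)L\hat e^2.
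\]
This implies \eqref{ustep}. Also, the first bound in \eqref{c2} holds for $K_z^{\lx}$, where $\lx$ is the multiplier of the last step.

Consequently \eqref{level} and \eqref{count} remain valid. The primal function is again \eqref{Phi}, and $\Delta_0\le\Delta_R-1$ as before. The output of a round satisfies \eqref{kkt1} with tolerance $\epsilon$, and it satisfies the second and third conditions in \eqref{out}. The first condition holds as well, because in the last step $\|c(x')-a\|\le L_{\nabla c}e_k^2/2\le\epsilon$.

By Lemma \ref{lem:exact}, the method stops with $R\le\bar R$ at an $\varepsilon$-KKT solution. Finally, $L/\mu\le2LDR^3/\max\{\sigma,\varepsilon\}$, so summing \eqref{count} over the rounds proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pf4}

We follow the general scheme of zero-chains and random rotations \cite{CDHS,WS}. Bilinear chains are used in \cite{OX}, and chains with end weights $N^{-1/2}$ in \cite{LTZJ,ZYGKH}. Gates that depend on all later coordinates are used in \cite{ACDFSW}.

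The notation in this subsection is independent of the preceding ones. The letters $C,C_1,C_2,C_3$ and the symbol $\cO(\cdot)$ refer to absolute constants. The instance has $J$ blocks, each made of $N^2$ chains of length about $N$. A force passes along the chains of a block through the dual variables and is restored to unit size between consecutive chains. A gate switches on at most one block at a time, which keeps the dual variables small.

\paragraph{Scalar functions.}
Fix an even $C^\infty$ function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Let $\psi(t)=t\chi(t/2)$ and $\psi_a(t)=a\psi(t/a)$. Then $\psi_a(t)=t$ for $|t|\le a$, $\psi_a(t)=0$ for $|t|\ge2a$, and $|\psi_a|\le2a$. With $\kappa=1/(8\max|\chi'|)<1/2$, define
\[
\phi(s,t)=s-t+\phi_0(s,t),\qquad\phi_0(s,t)=-\psi(s)+\chi(s)\psi_\kappa(t).
\]
We have $|\phi_0|\le3$. The first and second derivatives of $\phi_0$ are bounded, and so are $s\,\partial_s\phi_0$ and $t\,\partial_t\phi_0$. In addition,
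\begin{equation}\label{phi}
\phi=0\ \text{ if }|s|,|t|\le\kappa;\qquad|\partial_s\phi|\le\tfrac14\ \text{ if }|s|\le1;\qquad\partial_t\phi=-1\ \text{ if }|s|\ge1.
\end{equation}

\paragraph{Chains.}
Let $N,J\ge1$ be integers. For $1\le j\le J$ and $1\le i\le N^2$, the minimization variables are $u_j$ and $w_{ji0},\dots,w_{jiN}$, and the maximization variables are $y_{ji1},\dots,y_{jiN}$. Put $a_{ji}=w_{ji0}$, $b_{ji}=w_{jiN}$ and $a_{j,N^2+1}=u_j$. Define the linear map $A$ by
\[
(Aw)_{jil}=\gamma_{l-1}w_{ji,l-1}-\gamma_lw_{jil},\qquad\gamma_0=\gamma_N=N^{-1/2},\quad\gamma_l=1\text{ otherwise}.
\]
Then $\|A\|\le2$. On one chain, the first $N$ entries of $A^Ty$ are $N^{-1/2}y_1,\,y_2-y_1,\dots,y_N-y_{N-1}$. By the Cauchy--Schwarz inequality and telescoping,
\begin{equation}\label{A}
\|y\|\le\sqrt2N\|A^Ty\|,\qquad\Big|\sum_i(b_{ji}-a_{ji})\Big|=\sqrt N\Big|\sum_{i,l}(Aw)_{jil}\Big|\le N^2\|Aw\|.
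\end{equation}

\paragraph{Blocks and gates.}
Define
\begin{equation}\label{Psi}
\Psi_j=-a_{j1}+\sum_{i=1}^{N^2}\phi(b_{ji},a_{j,i+1})=\sum_{i=1}^{N^2}(b_{ji}-a_{ji})-u_j+\sum_{i=1}^{N^2}\phi_0(b_{ji},a_{j,i+1}).
\end{equation}
Let $S_j=\{u:u_{j-1}\ge3N,\ |u_k|\le N\text{ for all }k\ge j\}$, where the first condition is omitted for $j=1$. Set
\[
\beta_j(u)=\chi\big(\dist(u,S_j)^2/N^2\big),\qquad V_j=\psi_{5N^2}(\Psi_j),\qquad E=\sum_{j=1}^J\beta_jV_j.
\]
We have $\|\nabla\Psi_j\|\le CN$ and $\|\nabla^2\Psi_j\|\le C$. Hence $|V_j|\le10N^2$, $\|\nabla V_j\|\le CN$, and $V_j$ is $C$-smooth. Since $S_j$ is closed and convex, $\|\nabla\beta_j\|\le C/N$ and $\beta_j$ is $(C/N^2)$-smooth.

The sets $S_j$ are at mutual distance at least $2N$. So at every point, all but at most one of the terms $\beta_jV_j$ vanish together with their gradients. It follows that $E$ is $C$-smooth and that $\|\nabla E\|\le C_1N$.

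Fix a nonincreasing $C^\infty$ function $W$ with $W(0)=0$, $W'=0$ on $[-\frac12,\frac12]\cup[4,\infty)$, and $W'=-(C_1+1)$ on $(-\infty,-1]\cup[1,3]$. The function $g(u,w)=E+N^2\sum_kW(u_k/N)$ is $C$-smooth, and
\begin{equation}\label{push}
\partial_{u_k}g\le-1\qquad\text{if }u_k\le-N\text{ or }N\le u_k\le3N.
\end{equation}

\paragraph{The coupling.}
To handle randomized methods, we flatten $\ip y{Aw}$ near the origin without losing concavity in $y$. Fix an even convex $C^\infty$ function $\omega$ that vanishes on $[-\frac12,\frac12]$, such that $\omega''$ has compact support and $\omega''\ge4\max|\psi''|$ on $[1,2]$. For $0<\alpha\le\kappa$, let
\[
\Gamma(w,y)=\ip y{Aw}-\ip{\psi_\alpha(y)}{A\psi_\alpha(w)}-\alpha^2\sum_{j,i,l}\omega(y_{jil}/\alpha),
\]
where $\psi_\alpha$ acts componentwise. The entries of $A\psi_\alpha(w)$ and $A^T\psi_\alpha(y)$ are at most $4\alpha$ in absolute value, and $|\psi_\alpha''|\le\max|\psi''|/\alpha$. Thus $\Gamma$ is $C$-smooth, uniformly in $\alpha$.

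The Hessian of $\Gamma$ in $y$ is diagonal, with entries $-\psi_\alpha''(y_{jil})(A\psi_\alpha(w))_{jil}-\omega''(y_{jil}/\alpha)$. These are nonpositive, because $\psi''_\alpha(t)=0$ unless $\alpha\le|t|\le2\alpha$. So $\Gamma$ is concave in $y$. Each partial derivative of $\Gamma-\ip y{Aw}$ is at most $C\alpha$ in absolute value. We choose $\alpha$ so small that the gradient of this difference has norm at most $1/20$ everywhere.

Finally, let $\hat f=g+\Gamma$. List each chain as $w_{ji0},y_{ji1},w_{ji1},\dots,y_{jiN},w_{jiN}$. Block $j$ consists of its chains in increasing order of $i$, followed by $u_j$, and the blocks are listed in increasing order of $j$. This orders all variables as $z_1,\dots,z_\ell$, with $\ell\ge2JN^3$ and $z_\ell=u_J$. The next lemma shows that a query reveals at most one new variable.

\begin{lemma}\label{lem:chain}
Let $1\le t\le\ell$. If $|z_k|<\alpha/2$ for all $k\ge t$, then $\hat f(z)=\hat f(z_1,\dots,z_t,0,\dots,0)$.
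\end{lemma}

\begin{proof}
Apart from $E$, the function $\hat f$ is a sum of terms that depend on one variable or on two consecutive variables. Each such term vanishes when its variables are smaller than $\alpha/2$ in absolute value. A term that involves some $z_k$ with $k>t$ therefore vanishes at both points. By \eqref{phi}, the same applies to the terms $\phi(b_{ji},a_{j,i+1})$.

Now consider $\beta_jV_j$. If $j\ge2$ and $u_{j-1}$ has position at least $t$, then $\beta_j=0$ at both points. Otherwise $a_{j1}$ has position at most $t$, so $V_j$ is unchanged. In that case any altered $u_k$ has $k\ge j$ and lies in $[-N,N]$ at both points, so $\beta_j$ is unchanged too.
\end{proof}

Append to each of $u,w,y$ any number of \emph{idle} coordinates on which $\hat f$ does not depend, and extend $A$ by zeros. The next lemma shows that stationarity cannot be reached before the last variable is found.

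\begin{lemma}\label{lem:nostat}
There is an absolute constant $C_2\ge8$ with the following property. If $\rho\ge\max\{C_2N^2,8N\sqrt J\}$ and $0\le\hat\sigma\le1/(C_2N^2)$, then
\[
\min_{\|u\|\le\rho,\ \|w\|\le\rho}\ \max_{\|y\|\le\rho}\ \Big\{\hat f(u,w,y)-\frac{\hat\sigma}2\|y\|^2\Big\}
\]
has no $\frac1{20}$-stationary point with $|u_J|<N$.
\end{lemma}

\begin{proof}
Suppose that $(u,w,y)$ is such a point, and put $\epsilon=1/10$. By the choice of $\alpha$, there are $\tau_u,\tau_w,\tau_y\ge0$, each equal to zero unless the corresponding vector has norm $\rho$, such that
\begin{equation}\label{stat}
\|\nabla_ug+\tau_uu\|\le\epsilon,\qquad\|\nabla_wg+A^Ty+\tau_ww\|\le\epsilon,\qquad\|Aw-(\hat\sigma+\tau_y)y\|\le\epsilon.
\end{equation}
We first show that the three ball constraints have little effect.

\emph{Step 1: $\|\nabla_wg+A^Ty\|\le4\epsilon$.} If $\nabla_wg\ne0$, then $\nabla_wg=\beta_j\psi_{5N^2}'(\Psi_j)\nabla_w\Psi_j$ for some $j$ with $|u_j|\le2N$ and $|\Psi_j|\le10N^2$. By \eqref{Psi}, $\ip{\nabla_w\Psi_j}{w}=\Psi_j+u_j+\cO(N^2)$. Hence $|\ip{\nabla_wg}{w}|\le CN^2$ in all cases. The third inequality in \eqref{stat} gives $\ip y{Aw}\ge-\epsilon\rho$. If $\tau_w>0$, the second inequality then gives
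\[
\tau_w\rho^2\le2\epsilon\rho+CN^2\le3\epsilon\rho,
\]
provided that $C_2$ is large enough. So $\|\tau_ww\|\le3\epsilon$, as required.

\emph{Step 2: $\|Aw\|\le3\epsilon$.} Split $y$ into its non-idle part $y'$ and its idle part $y''$. Step 1 and \eqref{A} give $\|y'\|\le\sqrt2(C_1+1)N^2$. For large $C_2$, we thus have $\|y'\|\le\rho/2$ and $\hat\sigma\|y'\|\le\epsilon$. If $\tau_y>0$, then $\|y''\|\ge\|y'\|$, and the idle part of the third inequality in \eqref{stat} gives $\tau_y\|y'\|\le\tau_y\|y''\|\le\epsilon$. The non-idle part of that inequality now proves the claim.

\emph{Step 3: $\|\nabla_ug\|\le3\epsilon$.} By \eqref{push} and \eqref{stat}, $u_k>-N$ for $1\le k\le J$. If $u_k>4N$, then $\partial_{u_k}g=0$. Indeed, $W'(u_k/N)=0$, the terms $\beta_jV_j$ with $j\le k$ vanish nearby, and those with $j>k$ are locally independent of $u_k$.

The non-idle coordinates with $u_k\le4N$ have total norm at most $4N\sqrt J\le\rho/2$. If $\tau_u>0$, the remaining coordinates therefore have norm at least $\rho/2$, and $\nabla_ug$ vanishes on them. Hence $\tau_u\rho/2\le\epsilon$, which proves the claim. By \eqref{push}, every $u_k$ with $k\le J$ now satisfies $|u_k|<N$ or $u_k>3N$.

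\emph{Step 4: the force reaches the end of a block.} Let $j$ be the least index such that $|u_k|<N$ for all $j\le k\le J$. Then $u\in S_j$. By \eqref{A}, \eqref{Psi} and Step 2, $|\Psi_j|\le N^2+N+3N^2\le5N^2$. Hence $\nabla E=\nabla\Psi_j$ at our point.

We show by induction on $i$ that $\partial_{a_{ji}}\Psi_j=-1$. This is clear for $i=1$. Suppose that it holds for some $i\le N^2$. Let $\nu$ be supported on the chain $(j,i)$, with entries $(1,N^{-1/2},\dots,N^{-1/2},1)$. Then $A\nu=0$ and $\|\nu\|\le\sqrt3$, so Step 1 gives
\[
|-1+\partial_{b_{ji}}\Psi_j|=|\ip{\nabla_wg+A^Ty}{\nu}|\le4\sqrt3\,\epsilon<\tfrac34.
\]
Thus $\partial_{b_{ji}}\Psi_j>1/4$. By \eqref{phi}, this forces $|b_{ji}|>1$, and hence $\partial_{a_{j,i+1}}\Psi_j=-1$.

The case $i=N^2+1$ reads $\partial_{u_j}\Psi_j=-1$. Since $W'\le0$, we get $\partial_{u_j}g\le-1$, contradicting Step 3.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
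Choose $C_3\ge1$ so that $\hat f-\hat\sigma\|y\|^2/2$ is $C_3$-smooth whenever $0\le\hat\sigma\le1$. Set
\[
\rho=\frac1{20C_3\varepsilon},\qquad\hat\sigma=C_3\sigma,\qquad N=\Big\lfloor\big(20C_2C_3\max\{\sigma,\varepsilon\}\big)^{-1/2}\Big\rfloor,\qquad J=\Big\lfloor\frac{\rho^2}{64N^2}\Big\rfloor.
\]
For large $C_0$, we have $N,J\ge1$, and the hypotheses of Lemma \ref{lem:nostat} hold. Also $\ell\ge2JN^3\ge\rho^2N/64$, so for large $C_0$ the method makes fewer than $\ell$ queries. We regard its output as one further query.

Pad each of $u,w,y$ to a dimension $m>\ell$, and rotate the three spaces by independent, uniformly random orthogonal matrices. Let $\xi_1,\dots,\xi_\ell\in\R^{3m}$ be the images of the coordinate directions of $z_1,\dots,z_\ell$. For $\zeta=(x,y)\in\R^{2m}\times\R^m$, define
\[
f(\zeta)=\frac{1}{C_3\rho^2}\hat f\big(\rho\ip{\xi_1}\zeta,\dots,\rho\ip{\xi_\ell}\zeta\big)-\frac\sigma2\|y\|^2.
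\]
Let $\X$ be the product of two unit balls of $\R^m$, let $\Y$ be the unit ball of $\R^m$, and let $c\equiv d\equiv-1$. Then $f$ is $1$-smooth and $\sigma$-strongly concave in $y$. Since $\|\nabla\hat f(0)\|=1$, we have $\|\nabla f\|\le3$ on $\X\times\Y$. After undoing the rotations and scaling by $\rho$, an $\varepsilon$-KKT solution $\zeta$ becomes a $\frac1{20}$-stationary point of the problem in Lemma \ref{lem:nostat}. It must therefore satisfy $\rho|\ip{\xi_\ell}\zeta|\ge N$.

Let $f_t$ be defined like $f$, with the arguments of $\hat f$ after the $t$th set to zero. Consider a modified run of the method, with the same seed, in which the $t$th query $\zeta^t$ is answered using $f_t$. In this run, $\zeta^t$ depends only on the seed and on $\xi_1,\dots,\xi_{t-1}$. Given these, each $\xi_k$ with $k\ge t$ is uniform on the unit sphere of a subspace of dimension at least $m-\ell$ in one of the three factors. Hence $\mathbb E\ip{\xi_k}{\zeta^t}^2\le1/(m-\ell)$. By Markov's inequality and a union bound, the event
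\[
\rho|\ip{\xi_k}{\zeta^t}|<\alpha/2\qquad\text{for all queries }\zeta^t\text{ and all }t\le k\le\ell
\]
has probability at least $1-4\ell^2\rho^2/(\alpha^2(m-\ell))$. This is at least $9/10$ for large $m$.

On this event, Lemma \ref{lem:chain} shows that $f=f_t$ in a neighborhood of $\zeta^t$ for every $t$. By induction, the modified run coincides with the true run. Its output $\zeta$ satisfies $\rho|\ip{\xi_\ell}\zeta|<\alpha/2<N$, so it is not an $\varepsilon$-KKT solution. The failure probability, averaged over the rotations, is thus at least $9/10$. Some fixed choice of the rotations therefore has the required property.
\end{proof}

\end{document}
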